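\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Decidability of equations in groups is not a commensurability invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finitely presented groups $G_1<G_2<G_3$, each of index $2$ in the
next, such that systems of equations and inequations are decidable in $G_1$ and
in $G_3$, while even the conjugacy problem is undecidable in $G_2$. So
decidability of the Diophantine Problem passes neither to finite extensions nor
to subgroups of finite index.
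\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group, and let $w$ be a word in elements of $G$
and variables $X_1^{\pm1},\dots,X_n^{\pm1}$. We call $w=1$ an \emph{equation}
and $w\ne1$ an \emph{inequation} over $G$. A \emph{system} is a finite set of
these, and a \emph{solution} is a tuple in $G^n$ that makes all of them true.
The \emph{Diophantine Problem} for $G$ is to decide whether a given system has
a solution. Some authors use this name only for systems without inequations,
and our main theorem applies under either convention.

Ciobanu, Holt and Rees \cite{CHR} start from the question of whether a group
must have decidable Diophantine Problem when one of its subgroups of finite
index does. The answer is yes in several important cases. Makanin's theorem on
free groups \cite{Mak} was extended to virtually free groups in \cite{LS,DG},
and the theorem of Rips and Sela on torsion-free hyperbolic groups \cite{RS}
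was extended to all hyperbolic groups by Dahmani and Guirardel \cite{DG}.
Finite extensions of direct products of hyperbolic groups are dealt with in
\cite{CHR}. The general question, and its counterpart for subgroups of finite
index, are recorded as open by Ciobanu, Gray and Levine \cite{CGL}. For the
conjugacy problem both questions have negative answers \cite{GK,CM}, but a
counterexample for the Diophantine Problem needs an algorithm that handles all
systems.

In Theorem~\ref{thm:main} we answer both questions negatively, for finitely
presented groups and index $2$. The answer for finite extensions is still
negative when recognisable constraints are allowed, as they are in \cite{CHR}.

Our groups are subgroups of a hyperbolic group, and the proof has two parts.
Theorem~\ref{thm:criterion} reduces the Diophantine Problem in a suitable
subgroup $E$ to deciding whether given finite sets can be conjugated into $E$,
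and into which conjugacy classes of $E$ their involutions can then fall.
Proposition~\ref{prop:construction} provides finitely presented subgroups $E$
whose classes of involutions are the components of a prescribed infinite graph.
We apply it to a graph whose components are easy to describe, but which has a
double cover in which connectivity is undecidable. The graph gives $G_3$, its
double cover gives $G_2$, and $G_1$ is a torsion-free subgroup of $G_2$.

The first part rests on the canonical representatives of \cite{RS,DG}, which
Delzant \cite{Del} used to study the images of homomorphisms to hyperbolic
groups. Related criteria for the conjugacy problem in normal subgroups appear
in \cite{MM}. The second part uses the cube complexes introduced by Lodha
\cite{Lod} and generalised by Kropholler \cite{Kro}, following Brady
\cite{Bra}, together with the Morse theory of \cite{BB}. The idea of producing
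infinitely many classes of torsion elements from fixed sets in an infinite
cover comes from \cite{LN,BCD}. What we add to it is the gluing of such covers
along affine maps, which lets the fixed set carry out a computation.

\section{Background and notation}

A subset of $G$ is \emph{recognisable} if it is $\chi^{-1}(\Psi)$ for some
homomorphism $\chi$ from $G$ onto a finite group $\Phi$ and some
$\Psi\subseteq\Phi$. A \emph{recognisable constraint} is a condition
$\chi(X_i)\in\Psi$. Here $\chi$ is part of the input, and we may assume that
all constraints of a system use the same $\chi$. By adding variables, we can
make any system \emph{triangular}: each equation is $X_iX_jX_k=1$ or $X_i=c$
with $c\in G$, and each inequation is $X_i\neq1$.

We shall use the following known results.

\begin{proposition}\label{prop:hyp}
Let $H$ be a hyperbolic group.
\begin{itemize}
\item[(i)] Systems of equations and inequations are decidable in $H$.
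\item[(ii)] Finite unions of solution sets of systems of equations in $H^n$
satisfy the descending chain condition.
\item[(iii)] There are a finitely generated virtually free group $V$ and a
surjection $\pi:V\to H$ with torsion-free kernel, with the following property.
From a triangular system one can compute a finite set $R\subseteq V$ such that
every solution $(g_i)$ in $H$ has lifts $\tilde g_i\in V$ for which
$\tilde g_i\in R$ whenever $X_i=c$ is an equation, and
$\tilde g_i\tilde g_j\tilde g_k$ is conjugate in $V$ to an element of $R$
whenever $X_iX_jX_k=1$ is an equation.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) is \cite[Theorem 1]{DG}, and (ii) holds because $H$ is equationally
Noetherian \cite{WR}. Part (iii) follows from the lifting theorem in
\cite[Section 9]{DG}. There $\ker\pi$ is the fundamental group of a graph. The
lifts are uniform quasi-geodesics, which bounds the lifts of the constants. The
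three lifts in an equation have the form $l_1c_1l_2^{-1}$, $l_2c_2l_3^{-1}$,
$l_3c_3l_1^{-1}$, with a computable bound on the lengths of the $c_i$, so their
product is conjugate to $c_1c_2c_3$.
\end{proof}

\begin{proposition}[Diekert and Elder \cite{DE}]\label{prop:edtol}
Given a finitely presented virtually free group $W$ and a system of equations
with recognisable constraints over $W$ in variables $X_1,\dots,X_n$, one can
compute a finite alphabet $C$ containing monoid generators of $W$, letters
$d_1,\dots,d_n\in C$, and a finite automaton labelled by endomorphisms of
$C^*$, with the following property. The solutions are the tuples represented
by $(h(d_1),\dots,h(d_n))$, where $h=h_1\circ\dots\circ h_r$ and
$h_1,\dots,h_r$ are the labels along an accepting path.
\end{proposition}

The construction in \cite{DE} starts from a decomposition of $W$ as a finite
graph of finite groups, which can be found from a presentation by exhaustive
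search.

A relation on the integers is \emph{Presburger} if it is first-order definable
in $(\Z,+,<)$. The first-order theory of this structure is decidable. We also
allow arguments that range over finite sets.

\paragraph{Limit sets.}
Let $H$ be hyperbolic. An element $y$ of infinite order fixes two points
$y^\pm\in\partial H$, and $y^N\to y^+$ uniformly on compact subsets of
$\partial H\setminus\{y^-\}$. Any element that fixes $y^+$ commutes with a
positive power of $y$. A subgroup $C$ is \emph{non-elementary} if it is not
virtually cyclic. In that case $C$ contains a free group of rank $2$, its limit
set $\Lambda C$ has no isolated points, the pairs $(y^+,y^-)$ with $y\in C$ are
dense in $\Lambda C\times\Lambda C$, and the pointwise stabiliser of
$\Lambda C$ in $H$ is finite.

\paragraph{Cube complexes.}
We refer to \cite{BH,Gen} for the following facts. A cube complex is
\emph{non-positively curved} if its vertex links are flag simplicial complexes.
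In finite dimension its universal cover is then CAT(0) and its fundamental
group is torsion-free. A cubical map of such complexes is a \emph{local
isometry} if it embeds each link as a full subcomplex. A local isometry is
injective on fundamental groups, and embeds one universal cover in the other as
a convex subcomplex.

We measure distances in a CAT(0) cube complex in its $1$-skeleton. A geodesic
crosses each hyperplane at most once. A convex subcomplex has a unique vertex
nearest to a given vertex $p$, called the \emph{gate} of $p$. The gate lies on
a geodesic from $p$ to any vertex of the subcomplex, and taking gates does not
increase distances. Finally, the $1$-skeleton is hyperbolic if, for some $n$,
it contains no isometrically embedded grid of $n\times n$ squares
\cite{CDEHV,Gen}.

\section{Main results}

\begin{theorem}\label{thm:main}
There are finitely presented subgroups $G_1<G_2<G_3$ of a hyperbolic group,
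with $|G_2:G_1|=|G_3:G_2|=2$, such that
\begin{itemize}
\item[(i)] systems of equations and inequations with recognisable constraints
are decidable in $G_1$;
\item[(ii)] it is undecidable whether two given involutions of $G_2$ are
conjugate in $G_2$;
\item[(iii)] systems of equations and inequations are decidable in $G_3$.
\end{itemize}
\end{theorem}

\begin{corollary}
Among finitely presented groups, and with or without inequations:
\begin{itemize}
\item[(i)] decidability of the Diophantine Problem is not inherited by finite
extensions, whether or not recognisable constraints are allowed;
\item[(ii)] decidability of the Diophantine Problem is not inherited by
subgroups of finite index, and does not imply decidability with recognisable
constraints.
\end{itemize}
\end{corollary}
\begin{proof}
The equations $X^{-1}aX=b$ are undecidable in $G_2$. So they are undecidable in
$G_3$ under the recognisable constraint $X\in G_2$. Now compare with parts (i)
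and (iii) of the theorem.
\end{proof}

In particular, the hypothesis on finite extensions of the direct factors in
\cite[Theorem 3.3]{CHR} cannot be omitted. The groups $G_2$ and $G_3$ have
torsion, and we do not know whether there are torsion-free examples.

The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:fp}. Its
algorithms come from Theorem~\ref{thm:criterion} below, which concerns the
following problem.

\begin{definition}
Let $E$ be a finitely generated subgroup of a hyperbolic group $H$. An instance
of the \emph{placement problem} for $E$ in $H$ consists of finite lists
$S_0,\dots,S_m$ of elements of $H$ and a relation $\approx$ on those entries of
the lists that are involutions. A \emph{placement} is a tuple
$h_0,\dots,h_m\in H$, with $h_0=1$, such that
\begin{itemize}
\item[(1)] $h_iS_ih_i^{-1}\subseteq E$ for all $i$;
\item[(2)] if $s\in S_i$, $s'\in S_j$ and $s\approx s'$, then $h_ish_i^{-1}$
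and $h_js'h_j^{-1}$ are conjugate in $E$.
\end{itemize}
The problem is to decide whether a placement exists. In the \emph{constrained}
placement problem, the instance also includes a homomorphism $\chi$ from $E$
onto a finite group, and prescribes $\chi(h_ish_i^{-1})$ for all $i$ and
$s\in S_i$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $H$ be a hyperbolic group whose finite subgroups have order at most $2$,
and let $E$ be a finitely generated non-elementary subgroup. Suppose that, for
each involution $s\in E$, the centraliser $C_E(s)$ is non-elementary and is not
equal to $E$.
\begin{itemize}
\item[(i)] If the placement problem for $E$ in $H$ is decidable, then systems
of equations and inequations are decidable in $E$.
\item[(ii)] If $E$ is torsion-free and the constrained placement problem is
decidable, then systems of equations and inequations with recognisable
constraints are decidable in $E$.
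\end{itemize}
\end{theorem}

Two lemmas take care of the inequations. The first adapts the use of
compactness for L systems by Culik and Karhum\"aki \cite{CK}.

\begin{lemma}\label{lem:images}
Let $H$ be hyperbolic. Given a finitely presented virtually free group $W$, a
homomorphism $\omega:W\to H$, a system of equations with recognisable
constraints over $W$, and a set $J$ of indices, one can decide whether there is
a solution with $\omega(X_j)\ne1$ for all $j\in J$.
\end{lemma}
\begin{proof}
Compute the automaton of Proposition~\ref{prop:edtol}, and identify $H^C$ with
the set of monoid homomorphisms $C^*\to H$. For a state $q$, let $D_q^n$ be the
set of $f\in H^C$ such that, for every path of length at most $n$ from $q$ to
an accepting state, with composite label $h$, some $j\in J$ has $f(h(d_j))=1$.
This set is an explicit finite union of solution sets of systems of equations,
and it decreases with $n$. Moreover
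\[ D_q^{n+1}=D_q^0\cap\bigcap_{q\xrightarrow{h}q'}\{f: f\circ h\in D_{q'}^n\}.\]
By Proposition~\ref{prop:hyp}(ii) there is an $n$ with $D_q^{n+1}=D_q^n$ for
all $q$, and we can find one by Proposition~\ref{prop:hyp}(i). The recursion
shows that the sets are constant from then on. Let $f_0\in H^C$ agree with
$\omega$ on the generators of $W$. The required solution exists if and only if
$f_0\notin D_q^n$ for some initial state $q$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $H$ be a non-elementary hyperbolic group.
\begin{itemize}
\item[(i)] If $C\le H$ is non-elementary and $b\in H$ does not fix $\Lambda C$
pointwise, then the fixed points of $b$ are nowhere dense in $\Lambda C$.
\item[(ii)] Let $r\geq1$, let $y_1,\dots,y_r\in H$ have infinite order, and let
$b_0,\dots,b_r\in H$ satisfy $b_jy_{j+1}^+\ne y_j^-$ for $0<j<r$. Then
$b_0y_1^Nb_1\cdots y_r^Nb_r\ne1$ for all large $N$.
\end{itemize}
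\end{lemma}
\begin{proof}
(i) Suppose that $b$ fixes a non-empty open set $O\subseteq\Lambda C$
pointwise, and choose $y\in C$ with $y^+,y^-\in O$. Then $b$ commutes with some
$y^k$, $k>0$, and so fixes $\bigcup_{n\ge0}y^{-kn}O=\Lambda C$ pointwise.

(ii) Choose $\xi\in\partial H$ with $b_r\xi\ne y_r^-$ and $\xi\ne b_0y_1^+$.
The images of $\xi$ under the given products converge to $b_0y_1^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We prove both parts together, taking the finite group $\Phi$ to be trivial in
(i). Let $\pi:V\to H$ be as in Proposition~\ref{prop:hyp}(iii), and put
$U=\pi^{-1}(E)$. Finite subgroups of $V$ embed in $H$, so they have order at
most $2$. If $U$ contains an involution, fix one and call it $s_*$; otherwise
put $s_*=1$. Fix a proper cocompact action of $V$, without inversions, on a
locally finite tree $T$. Choose a vertex $o$ and write $\|v\|=d(o,vo)$.

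Let $\Sigma$ be a triangular system over $E$ with $n$ equations. Compute the
set $R$, add $s_*$ to it, and put $L=(n+1)(1+\max_{r\in R}\|r\|)$.

\medskip\noindent\emph{Step 1: the algorithm.}
A \emph{pattern} consists of subsets $S_0,\dots,S_m$ of
$\{v\in V:\|v\|\le3L\}$, where $m<L$, together with a relation $\approx$ on the
involutions in their disjoint union, and a map from that union to $\Phi$. We
can list the finitely many patterns. Under $\pi$, each gives an instance of the
(constrained) placement problem. Discard those that have no placement, and find
a placement $(h_i)$ for each of the others by exhaustive search.

For such a pattern let $V_i=\langle S_i\rangle$. Since $V$ is virtually free,
we can compute presentations of these groups. Take the free product of
$V_0,\dots,V_m$ and the free group on the generators of $E$. Adjoin a stable
letter conjugating $s$ to $s'$ whenever $s\approx s'$, and two stable letters
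commuting with $s$ for each involution $s$ in each $S_i$. The resulting group
$W$ is virtually free, since the associated subgroups are finite.

Define a surjection $\omega:W\to E$ as follows. On the free factor it is the
natural map, and on $V_i$ it is $v\mapsto h_i\pi(v)h_i^{-1}$. A stable letter
of the first kind goes to an element of $E$ that conjugates $\omega(s)$ to
$\omega(s')$. The two letters commuting with $s$ go to elements
$x,y\in C_E(\omega(s))$ with $[x^2,y^2]\ne1$. All of these elements exist and
can be found by search. An infinite virtually cyclic subgroup of $H$ is $\Z$,
$\Z\times\Z/2$ or infinite dihedral, so $\langle x,y\rangle$ is non-elementary.

Now rewrite $\Sigma$ over $W$ in each of the finitely many ways allowed by the
following rules.
\begin{itemize}
\item Replace $X_i=c$ by $X_i=\tilde c$, where $\tilde c\in S_0$ and
$\pi(\tilde c)=c$.
\item Replace $X_iX_jX_k=1$ by $X_iX_jX_k=ZrZ^{-1}$, where $Z$ is a new
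variable and $r$ is an element of one of $S_0,\dots,S_m$ with $\pi(r)=1$.
\item Replace $X_i\ne1$ by $\omega(X_i)\ne1$, and $\chi(X_i)\in\Psi$ by
$\chi\omega(X_i)\in\Psi$.
\end{itemize}
Lemma~\ref{lem:images} decides each rewritten system. We answer yes if, for
some pattern, one of them has a solution. In that case $\omega$ maps it to a
solution of $\Sigma$ in $E$. It remains to prove that we answer yes whenever
$\Sigma$ has a solution $(g_i)$ in $E$.

\medskip\noindent\emph{Step 2: the pattern of a solution.}
Let $\tilde g_i\in U$ be the lifts given by Proposition~\ref{prop:hyp}(iii).
Consider the following segments of $T$: the segment $[o,s_*o]$; the segment
$[o,\tilde g_io]$ for each equation $X_i=c$; and the segment $[lo,lro]$ for
each equation $X_iX_jX_k=1$, where
$\tilde g_i\tilde g_j\tilde g_k=lrl^{-1}$ with $r\in R$. Let $F$ be the union
of their $U$-translates. The graph $U\backslash F$ has at most $L$ edges and at
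most $L$ components.

Choose representatives $F_0,\dots,F_m$ of the $U$-orbits of components of $F$,
with $o\in F_0$, and let $U_i$ be the stabiliser of $F_i$ in $U$. Choose
$v_i\in V$ with $v_io\in F_i$ and $v_0=1$, and put
\[ V_i=v_i^{-1}U_iv_i,\qquad S_i=\{v\in V_i:\|v\|\le 3L\}.\]
As $U_i\backslash F_i$ embeds in $U\backslash F$, every vertex of $F_i$ is
within distance $L$ of the orbit $U_iv_io$. This has three consequences.
\begin{itemize}
\item[(a)] $V_i$ is generated by its elements of norm at most $2L+1$, and hence
by $S_i$.
\item[(b)] Each involution of $U_i$ fixes a vertex of $F_i$, so it is conjugate
in $U_i$ to an element of $v_iS_iv_i^{-1}$.
\item[(c)] Each of the products $lrl^{-1}$ above stabilises a component of $F$
and moves one of its vertices by at most $L$. So it is conjugate in $U$ to an
element of $v_i(S_i\cap\ker\pi)v_i^{-1}$ for some $i$.
\end{itemize}
Also $S_0$ contains $s_*$ and the lifts of the constants. For involutions
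$s\in S_i$ and $s'\in S_j$, put $s\approx s'$ if $v_isv_i^{-1}$ and
$v_js'v_j^{-1}$ are conjugate in $U$. Give each $s\in S_i$ the value
$\chi\pi(v_isv_i^{-1})$. This is a pattern, and $(\pi(v_i))$ is a placement for
it. Let $W$ and $\omega$ be those built by the algorithm for this pattern,
possibly from a different placement.

\medskip\noindent\emph{Step 3: transferring the solution to $W$.}
Collapse each component of $F$ to a point. The action of $U$ on the resulting
tree gives a graph of groups, possibly infinite. Its vertex groups are
$U_0,\dots,U_m$ and groups of order at most $2$, and its edge groups $U_e$ have
order at most $2$. Orient the edges, and write $\iota_0,\iota_1$ for the
embeddings of $U_e$ in the groups at the origin and terminus of $e$. Let $\Pi$
be the path group, generated by the vertex groups and the edges subject to
$e\,\iota_1(c)\,e^{-1}=\iota_0(c)$. There is a homomorphism $\theta:\Pi\to U$
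which is the inclusion on each vertex group, and which maps the group of loops
at the vertex of $U_0$ isomorphically onto $U$ \cite[Section 3]{Bass}.

We define $\psi:\Pi\to W$. On $U_i$ it is $u\mapsto v_i^{-1}uv_i\in V_i$. Let
$t$ generate one of the other vertex groups of order $2$. If $t$ is conjugate
in $U$ to some $v_isv_i^{-1}$ with $s\in S_i$, let $\psi(t)$ be one such $s$.
Otherwise let $\psi(t)=s_*\in S_0$. If $U_e=\langle c\rangle$ has order $2$,
then $\iota_0(c)$ and $\iota_1(c)$ are conjugate in $U$. By (b) and the
definition of $\approx$, their images under $\psi$ are conjugate in $W$, to
each other and to an involution in some $S_i$. So for each edge we can choose
$w_e\in W$ with $w_e\psi(\iota_1c)w_e^{-1}=\psi(\iota_0c)$ for all $c\in U_e$.
In case (ii) the edge groups are trivial and $\omega$ is onto, so we can also
arrange that $\chi\omega(w_e)=\chi\pi\theta(e)$. Put
\[ \psi(e)=z_e^Nw_e,\]
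where $z_e\in W$ centralises $\psi(\iota_0U_e)$ and $N$ is a multiple of
$|\Phi|$.

For any such $z_e$ and $N$, the map $\psi$ is a homomorphism and
$\chi\omega\psi=\chi\pi\theta$. Regard the $\tilde g_i$ as loops. By (c), the
elements $\psi(\tilde g_i)$ satisfy the equations and constraints of one of the
rewritten systems.

\medskip\noindent\emph{Step 4: the inequations.}
We choose $z_e$ and $N$ so that $\omega\psi(\tilde g_i)\ne1$ whenever
$g_i\ne1$. Let $C_e$ be the image under $\omega$ of the centraliser of
$\psi(\iota_0U_e)$ in $W$. If $U_e\neq1$, then $C_e$ is non-elementary by the
construction of $\omega$, and the involution in $\omega\psi(\iota_0U_e)$ fixes
$\Lambda C_e$ pointwise. If $U_e=1$, then $C_e=E$, which has no non-trivial
finite normal subgroup because it has no central involution. As finite
subgroups have order at most $2$, in both cases
\begin{equation}\label{eq:stab}
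\text{the pointwise stabiliser of $\Lambda C_e$ in $E$ is
$\omega\psi(\iota_0U_e)$.}
\end{equation}

For each $g_i\ne1$, write $\tilde g_i$ as a loop $u_0e_1u_1\cdots e_ru_r$,
where the $e_j$ are edges or their inverses. On each vertex group, $\pi$ and
$\omega\psi$ have the same kernel. If $e_{j+1}=e_j^{-1}$ and $u_j$ lies in the
edge group modulo this kernel, we can therefore shorten the loop without
changing its image under $\pi\theta$ or under any of the maps $\omega\psi$. We
do so as long as possible. If then $r=0$, we have
$\omega\psi(\tilde g_i)=\pi(u_0)=g_i\ne1$. Otherwise
\[ \omega\psi(\tilde g_i)=b_0y_1^Nb_1\cdots y_r^Nb_r, \]
where $y_j=\omega(z_e)^{\pm1}$ if $e_j=e^{\pm1}$, and the $b_j\in E$ do not
depend on the $z_e$ or on $N$. Moreover, if $e_{j+1}=e_j^{-1}=e^{\pm1}$, then
$b_j\notin\omega\psi(\iota_0U_e)$.

Consider the product of the spaces $\Lambda C_e\times\Lambda C_e$ over the
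finitely many edges that occur in these loops. As the $z_e$ vary, the points
$(\omega(z_e)^+,\omega(z_e)^-)_e$ form a dense subset. Each condition
$b_jy_{j+1}^+\ne y_j^-$ defines an open dense subset of the product. When it
compares two different coordinates, this holds because limit sets have no
isolated points. It compares a coordinate with itself only when
$e_{j+1}=e_j^{-1}$, and then we use \eqref{eq:stab} and
Lemma~\ref{lem:generic}(i). So we can choose the $z_e$ to meet all of these
conditions, and Lemma~\ref{lem:generic}(ii) provides $N$.
\end{proof}

\section{Finitely presented subgroups of hyperbolic groups}\label{sec:fp}

\begin{definition}
An \emph{affine graph} $\A$ is a finite connected graph, possibly with loops
and multiple edges and with all valences at least $2$, with the following data.
Each vertex $v$ and each edge $e$ carries a lattice $\Z^{k_v}$ or $\Z^{k_e}$ of
positive rank. Each end of $e$, at a vertex $v$, carries an injective affine
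map $\Z^{k_e}\to\Z^{k_v}$.

The \emph{unfolding} $\A^*$ is the graph with vertices $(v,z)$,
$z\in\Z^{k_v}$. If the ends of $e$ are at $v,w$ and carry the maps
$\alpha,\beta$, then $\A^*$ has an edge from $(v,\alpha(z))$ to $(w,\beta(z))$
for each $z\in\Z^{k_e}$.
\end{definition}

\begin{proposition}\label{prop:construction}
For each affine graph $\A$ there is a finitely presented subgroup $E(\A)$ of a
hyperbolic group with the following properties.
\begin{itemize}
\item[(i)] The conjugacy classes of involutions of $E(\A)$ correspond
bijectively to the components of $\A^*$. A representative of a class can be
computed from any vertex of its component.
\item[(ii)] $E(\A)$ has a subgroup of index $2$ in which systems of equations
and inequations with recognisable constraints are decidable.
\item[(iii)] If $\A^*$ is disconnected, and lying in the same component of
$\A^*$ is a Presburger relation, then systems of equations and inequations are
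decidable in $E(\A)$.
\item[(iv)] If $\A'$ is a connected double cover of $\A$, with the lattices and
maps lifted from $\A$, then $E(\A')$ can be taken to have index $2$ in $E(\A)$.
\end{itemize}
\end{proposition}

We begin with the pieces of the construction. A \emph{labelled graph} of rank
$k$ is a finite simple bipartite graph $\Gamma$, with sides $A$ and $B$ and
with no $4$-cycles or isolated vertices, together with an automorphism $\sigma$
that preserves the sides and satisfies $\sigma^2=1$, and a $\sigma$-invariant
function $\ell:A\times B\to\Z^k$. Note that $\ell$ is defined on all pairs,
adjacent or not. We put $\ell(b,a)=-\ell(a,b)$. We write $N(x)$ for the set of
neighbours of $x$, and $*$ for the join.

Call a triple $(x_1,x_2,x_3)$ of vertices of $\Gamma$ \emph{admissible} if
$x_i$ is adjacent to $x_{i+1}$ whenever $x_i\in A$ and $x_{i+1}\in B$, with
indices modulo $3$. Following \cite{Lod,Kro}, let $K(\Gamma)$ be the union of
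those cubes of $(A*B)^3$ whose vertices are all admissible. An edge has
\emph{direction} $i$ if it changes the $i$-th coordinate. The \emph{type} of a
vertex records the sides of its three coordinates.

Let $Y(\Gamma)$ be the $\Z^k$-cover of $K(\Gamma)$ with vertices $(p,z)$,
$z\in\Z^k$, in which changing a coordinate of $p$ from $x$ to $y$ adds
$\ell(x,y)$ to $z$. This is well defined, since opposite edges of a square add
the same vector. We let $\sigma$ act diagonally on $K(\Gamma)$, and by
$(p,z)\mapsto(\sigma p,z)$ on $Y(\Gamma)$.

\begin{lemma}\label{lem:links}
Let $\Gamma$ be a labelled graph.
\begin{itemize}
\item[(i)] The link of a vertex of type $AAA$ or $BBB$ is
$N(x_1)*N(x_2)*N(x_3)$. At any other vertex there is a unique $i$ with
$x_i\in B$ and $x_{i+1}\in A$. Its link is $N*\Gamma$, where $\Gamma$ consists
of the edges of directions $i$ and $i+1$, and $N$ is $N(x_i)$ or $N(x_{i+1})$.
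\item[(ii)] $K(\Gamma)$ is connected and non-positively curved. If $\Delta$ is
an induced subgraph without isolated vertices, then $K(\Delta)\to K(\Gamma)$ is
a local isometry.
\item[(iii)] If $\Gamma$ consists of $r\ge2$ disjoint edges, then
$\pi_1K(\Gamma)$ is free and non-abelian.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At a vertex of type $AAA$ we may change $x_i$ to any element of
$N(x_{i-1})$, and any combination of such changes is admissible. Type $BBB$ is
similar. Suppose that $x_2\in B$ and $x_3\in A$. Then $(y_1,x_2,x_3)$ is
admissible if and only if $y_1\in N(x_2)\cup N(x_3)$. For such $y_1$, and for
$y_2\in A\cup\{x_2\}$ and $y_3\in B\cup\{x_3\}$, the triple $(y_1,y_2,y_3)$ is
admissible unless $y_2\in A$ and $y_3\in B$ are non-adjacent. This gives the
link, and the other cases follow by cyclic symmetry.

(ii) By (i), links are flag and those of $K(\Delta)$ are full in those of
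$K(\Gamma)$. Every vertex has edges in all directions, so it can be joined to a
vertex of type $AAA$. Two vertices of type $AAA$ that differ only in position
$i$ have a common neighbour, with an element of $N(x_{i-1})$ in that position.

(iii) By (i), $K(\Gamma)$ is a union of $3$-cubes. Each cube meets the others
only along three disjoint edges, and each of these edges lies in $r$ cubes. So
$K(\Gamma)$ is homotopy equivalent to a finite connected bipartite graph with
valences $3$ and $r$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Every labelled graph $\Delta$ of rank $k\geq1$ is an induced subgraph of a
labelled graph $\Gamma$ of rank $k$, whose $\sigma$ and $\ell$ extend those of
$\Delta$, such that
\begin{itemize}
\item[(i)] each vertex outside $\Delta$ is moved by $\sigma$ and has at most
one neighbour in $\Delta$;
\item[(ii)] $Y(\Gamma)$ is connected and $\pi_1Y(\Gamma)$ is finitely
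presented.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The graph.} Put $q=2k+2$. For $c,d\in\Z/q$ choose integers
$t_{cd}=10^{i}$ and $t'_{cd}=10^{j}+1$, using $2q^2$ different positive
exponents in all. A sum of two of these integers determines its summands. Let
$M$ be a large power of $2$. Add to the two sides of $\Delta$ new sets $A^c$
and $B^d$, for $c,d\in\Z/q$, each a copy of $\Z/M$. We call these sets
\emph{classes}. Join $x\in A^c$ to $x+t_{cd}$ and to $x+t'_{cd}$ in $B^d$, and
let $\sigma$ add $M/2$ in each class.

The new graph has no $4$-cycle. Such a cycle would give an equality
$t_1+t_3=t_2+t_4$ among the chosen integers with $t_1\notin\{t_2,t_4\}$.

For each old vertex $x$ and each class $C$ on the other side, choose $y\in C$,
and join $x$ to $y$ and $\sigma x$ to $\sigma y$. Valences in the new graph do
not depend on $M$. So for large $M$ we can arrange that all the vertices
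$y,\sigma y$ are distinct and at mutual distance at least $3$ in the new graph.
Then (i) holds and no $4$-cycle is created.

Let $u_0=u_1=0$, and let $u_2,\dots,u_{q-1}$ be the standard basis vectors of
$\Z^k$ and their negatives. Give colour $c$ to the vertices of $A^c$ and $B^c$,
and colour $0$ to the old vertices. If $a\in A$ and $b\in B$ have colours $c$
and $d$ and are not both old, put $\ell(a,b)=u_{c+d}$. Then:
\begin{itemize}
\item[(a)] $A^c\cup B^d$ spans a connected subgraph, because $t_{cd}-t'_{cd}$
is odd;
\item[(b)] every vertex has a neighbour in every class on the other side;
\item[(c)] for every vertex $x$ and every $u_j$, there is a class $C$ on the
other side with $\ell(x,y)=u_j$ for all $y\in C$.
\end{itemize}

\emph{Connectedness.} Fix $x_1,x_3\in A$. Choose $a\in A^c$, $a'\in A^0$, and
neighbours $b\in B^0$, $b'\in B^1$ of $x_1$. Letting $x_2$ run through
$a,b,a',b',a$ gives a loop in $K(\Gamma)$ that adds $u_c-u_{c+1}$ to the
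lattice coordinate. These vectors generate $\Z^k$, so $Y(\Gamma)$ is connected.

\emph{Finite presentation.} List the vertices $(p,z)$ of $Y(\Gamma)$ so that
the Euclidean norm $|z|$ does not decrease. Let $Y_n$ be the union of the cubes
whose vertices are among the first $n$. Let $(p,z)$ be the $n$-th vertex, and
let $D$ be its link in $Y_n$. Then $Y_n$ is the mapping cone of a map
$D\to Y_{n-1}$. It suffices to show that $D$ is non-empty, connected and simply
connected when $|z|$ is large, for then $\pi_1Y(\Gamma)=\pi_1Y_n$ for large
$n$.

Choose $u$ among the $u_j$ with $z\cdot u\le-|z|/\sqrt k$. Let
$p=(x_1,x_2,x_3)$, and use (c) to choose classes $C_i$ with $\ell(x_i,y)=u$ for
$y\in C_i$. Call a vertex of the link of $p$ \emph{steep} if it changes $x_i$
to an element of $C_i$, for some $i$. For bounded $w$, for $1\le j\le3$ and for
large $|z|$, we have $|z+w+ju|<|z+w|$. Hence a simplex of the link lies in $D$
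if it is obtained by adding steep vertices to a possibly empty simplex of $D$.

By Lemma~\ref{lem:links}(i) the link is $N*\Theta$, where $N$ is discrete and
$\Theta$ is $\Gamma$ or a complete bipartite graph. The steep vertices span
$D_0=N_0*\Theta_0\subseteq D$. By (a) and (b), $N_0$ is non-empty, $\Theta_0$
is connected, and every vertex of $\Theta$ has a neighbour in $\Theta_0$. So
$D_0$ is simply connected, and the steep neighbours of any other vertex span a
non-empty connected complex. In particular $D$ is connected. Also, an edge of
$D$ with no steep endpoint lies in a triangle of $D$ with a steep vertex. We
can therefore push any loop in $D$ off such edges, and then off each remaining
non-steep vertex, into $D_0$. Thus $D$ is simply connected.
\end{proof}

Now let $\A$ be an affine graph. For each edge $e$, start with a single edge
that is fixed by $\sigma$ and has label $0\in\Z^{k_e}$, and enlarge it by
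Lemma~\ref{lem:enlarge} to a labelled graph $\Delta_e$. For each vertex $v$,
take the disjoint union of copies of the graphs $\Delta_e$, one for each end of
an edge at $v$. On the copy for an end that carries the map $\alpha$, replace
the labels by their images under the linear part of $\alpha$. Give label $0$ to
pairs from different copies. Enlarge this graph by Lemma~\ref{lem:enlarge} to a
labelled graph $\Gamma_v$ of rank $k_v$.

Each end of $e$ at $v$ gives embeddings
\[ K(\Delta_e)\to K(\Gamma_v),\qquad
   Y(\Delta_e)\to Y(\Gamma_v),\quad (p,z)\mapsto(p,\alpha(z)), \]
and different ends have disjoint images. Form $K$ from the disjoint union of
the $K(\Gamma_v)$ by identifying the two copies of each $K(\Delta_e)$. Form $Y$
from the $Y(\Gamma_v)$ and $Y(\Delta_e)$ in the same way. Types, directions and
the action of $\sigma$ pass to $K$ and $Y$, and there is a $\sigma$-equivariant
map $Y\to K$.

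\begin{lemma}\label{lem:glued}
The complexes $K$ and $Y$ are connected and non-positively curved, and $Y\to K$
is a local isometry. The group $\pi_1Y$ is finitely presented and $\pi_1K$ is
hyperbolic.
\end{lemma}
\begin{proof}
At a glued vertex the link is a union of two flag complexes, which we call its
\emph{halves}, along a subcomplex that is full in both. So it is flag, and each
half is full in it. A link in $Y$ maps isomorphically onto a link in $K$ or
onto one of its halves. So $Y\to K$ is a local isometry. By
Lemma~\ref{lem:enlarge}(ii), both complexes are connected, and $\pi_1Y$ is the
fundamental group of a finite graph of finitely presented groups. Hence it is
finitely presented.

For hyperbolicity we first prove the following claim about a vertex of $K$ with
$x_2\in B$ and $x_3\in A$.
\begin{quote}
Let $f\ne f'$ be edges at this vertex in one of the directions $2,3$, and let
$g$ be an edge in the other of these directions that spans squares with both
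$f$ and $f'$. Then any other edge $h$ that spans squares with $f$ and $f'$ has
direction $1$ and spans a square with $g$.
\end{quote}
At a vertex that is not glued, the link is $N*\Gamma_v$, and the claim holds
because $\Gamma_v$ has no $4$-cycle. At a glued vertex, the part of the link in
directions $2$ and $3$ is a union of copies of $\Gamma_v$ and $\Gamma_w$ along
$\Delta_e$. No vertex outside $\Delta_e$ has two neighbours in $\Delta_e$. A
$4$-cycle not contained in either copy would give such a vertex, so the union
has no $4$-cycle, and $h$ has direction $1$. If $h$ and $g$ did not span a
square, they would lie in different halves and outside their intersection. Then
$f,f'\in\Delta_e$, and $g$ would have two neighbours in $\Delta_e$. This proves
the claim.

Suppose that the universal cover $\widetilde K$ contains an isometrically
embedded grid of $5\times5$ squares. Assign to each column the direction of its
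horizontal edges, and to each row the direction of its vertical edges. No row
has the same direction as a column. So three columns share a direction, and so
do three rows. By cyclic symmetry and transposition we may assume that these
directions are $2$ and $3$ respectively. All other rows and columns then have
direction $1$.

Crossing an edge of direction $i$ changes the side of $x_i$. So there are two
successive columns of direction $2$ between which $x_2\in B$, and two
successive rows of direction $3$ between which $x_3\in A$. The rectangle
between them has only edges of direction $1$, so it is a path
$p_0,\dots,p_m$, where $m\ge0$.

Suppose that this path is horizontal; the vertical case is the same with $2$
and $3$ exchanged. Let $f_j,f'_j$ be the vertical edges at $p_j$. Let $g_0$ and
$g'$ be the horizontal edges of direction $2$ that precede $p_0$ and follow
$p_m$. By the claim, $g_0$ spans a square with the edge $p_0p_1$. As links are
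flag, these two edges span cubes with $f_0$ and with $f'_0$. So there is an
edge $g_1$ at $p_1$, parallel to $g_0$, that spans squares with $f_1$ and
$f'_1$. Continuing, we reach such an edge $g_m$ at $p_m$, and the claim forces
$g_m=g'$. Then a horizontal line of the grid crosses a hyperplane twice, which
is impossible. So $\widetilde K$ is hyperbolic, and $K$ is finite.
\end{proof}

We can specify a vertex of $Y$ by a triple $(v,p,z)$, where $(v,p)$ ranges over
a finite set and $z\in\Z^{k_v}$. The identifications between triples are given
by affine maps. So for each edge path $\gamma$ in $K$ we can write down a
Presburger formula saying that $\gamma$ lifts to a path in $Y$ from $y$ to
$y'$. The next lemma extends this to finite covers of $Y$.

\begin{lemma}\label{lem:cocycle}
Given a homomorphism $\chi$ from $\pi_1(Y,y_0)$ onto a finite group $\Phi$, one
can compute a Presburger labelling of the oriented edges of $Y$ by elements of
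$\Phi$ such that the product of the labels along any loop at $y_0$ is its image
under $\chi$.
\end{lemma}
\begin{proof}
For a given formula we can decide whether it defines a labelling in which
reversed edges have inverse labels, squares have trivial product, and the
generators of $\pi_1Y$ have the right products. So we need only prove
existence.

Let $P\to Y$ be the principal $\Phi$-cover defined by $\chi$. Since
$\pi_1Y(\Gamma_v)$ is finitely generated, $Y(\Gamma_v)$ has only finitely many
principal $\Phi$-covers up to isomorphism. So the translations in some subgroup
of finite index in $\Z^{k_v}$ lift to automorphisms of the pullback of $P$ to
$Y(\Gamma_v)$. The group of all these lifts is finitely generated and
finite-by-abelian, and hence has a free abelian subgroup of finite index. Thus
a sublattice of finite index acts on the pullback, lifting its action by
translations. Choose an equivariant section over the vertices of $Y(\Gamma_v)$.
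It defines a labelling of the edges of $Y(\Gamma_v)$ that is periodic in $z$.

Over $Y(\Delta_e)$, the two ends of $e$ give two lifted actions of a sublattice
of finite index in $\Z^{k_e}$. Both have finite index in the group of all
lifts, so they agree on a smaller sublattice of finite index. The two sections
over $Y(\Delta_e)$ therefore differ by a periodic function. Keeping one of them
for each $e$ gives a section over all vertices of $Y$, and its labelling is
Presburger.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Since $\sigma$ preserves types, it fixes every invariant cube pointwise. The
fixed subgraph $\Gamma_v^\sigma$ consists of disjoint edges, one for each end
at $v$, and all labels on it are zero. So the fixed set of $\sigma$ in
$Y(\Gamma_v)$ is $K(\Gamma_v^\sigma)\times\Z^{k_v}$, and its fixed set in
$Y(\Delta_e)$ is the product of one cube with $\Z^{k_e}$. As
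$K(\Gamma_v^\sigma)$ is connected, the components of the fixed set $Y^\sigma$
correspond to those of $\A^*$, by $(v,p,z)\mapsto(v,z)$.

Take a base vertex $y_0\in Y^\sigma$, and put
\[ H=\pi_1K\rtimes\langle\sigma\rangle,\qquad
   E=E(\A)=\pi_1Y\rtimes\langle\sigma\rangle. \]
By Lemma~\ref{lem:glued}, $H$ is hyperbolic and $E$ is a finitely presented
subgroup. Finite subgroups of $H$ have order at most $2$. The group $H$ acts on
$\widetilde K$ as the group of all lifts of $1$ and $\sigma$, and $E$ preserves
the convex subcomplex $\widetilde Y$. Using the word problem in $H$, we can
compute any finite part of $\widetilde K$ and of this action.

\medskip
(i) An involution $s\in H$ is a lift of $\sigma$. Since $\widetilde K$ is
CAT(0), the fixed set of $s$ is a non-empty convex subcomplex, and it meets
$\widetilde Y$ if $s\in E$. This intersection projects into one component of
$Y^\sigma$, which depends only on the conjugacy class of $s$ in $E$.

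Conversely, each vertex of $\widetilde Y$ over $Y^\sigma$ is fixed by a unique
involution of $E$, and this involution also fixes every lift of a path in
$Y^\sigma$ that starts at that vertex. So every component arises, and
involutions giving the same component are conjugate. If $\gamma$ is a path from
$y_0$ to a vertex of $Y^\sigma$, then $[\gamma\cdot\sigma(\gamma)^{-1}]\sigma$
represents the corresponding class. We can find a word for it in the generators
of $E$ by search.

\medskip
(iii) An involution of $E$ fixes pointwise a lift of some complex
$K(\Gamma_v^\sigma)\times\{z\}$, and so commutes with the stabiliser of that
lift in $\pi_1Y$. By Lemma~\ref{lem:links} this stabiliser is free and
non-abelian. By (i), $E$ has more than one involution. Distinct involutions
cannot commute, as they would generate a group of order $4$, so none is
central. By Theorem~\ref{thm:criterion}, it remains to decide the placement
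problem.

Let $S$ be one of the lists $S_i$ with $i\ge1$. Fix a vertex $q_0$ of
$\widetilde K$, let $\delta$ bound $d(q_0,sq_0)$ for $s\in S$, and let $Q$ be
the set of vertices moved by at most $\delta$ by every $s\in S$.

We can compute a finite set $Q_0\subseteq Q$ that meets every orbit of $C_H(S)$
on $Q$. Indeed, write $q\in Q$ as $gq'$, where $q'$ belongs to a fixed finite
set of representatives of the $H$-orbits of vertices. The entries of $g^{-1}Sg$
move $q'$ by at most $\delta$, so there are finitely many candidates for this
list. For each of them, Proposition~\ref{prop:hyp}(i) decides whether $g$
exists. If it does, then we can find one, and $C_H(S)g$ is determined.

Suppose that $hSh^{-1}\subseteq E$, and let $p$ be the gate of $hq_0$ in
$\widetilde Y$. Taking gates commutes with $E$ and does not increase distances,
so $h^{-1}p\in Q$. We may multiply $h$ on the right by an element of $C_H(S)$,
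and on the left by an element of $E$, without affecting conditions (1) and (2)
for a placement. So we may assume that $h\in\pi_1K$ and $hq\in\widetilde Y$ for
some $q\in Q_0$.

Fix $q\in Q_0$. The cosets $(\pi_1Y)h$ of such elements $h$ correspond
bijectively to the vertices $y$ of $Y$ over the image of $q$ in $K$, where $y$
is the image of $hq$. For $s\in S$, let $\gamma_s$ be the image in $K$ of a
geodesic from $q$ to $sq$, and let $\bar s$ be the image of $s$ in
$\langle\sigma\rangle$. Then
\begin{equation}\label{eq:lift}
hsh^{-1}\in E\iff\text{$\gamma_s$ lifts to a path in $Y$ from $y$ to
$\bar sy$.}
\end{equation}
The forward implication holds because $\widetilde Y$ is convex. Conversely, if
the lift exists, then $hsq=ghq$ for some $g\in E$ with $\bar g=\bar s$. The
element $g^{-1}hsh^{-1}$ of $\pi_1K$ then fixes a vertex, so it is trivial.

If $s$ is an involution, let $\eta_s$ be the image in $K$ of a geodesic from
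$q$ to its gate in the fixed set of $s$. When $hsh^{-1}\in E$, the fixed set of
$hsh^{-1}$ meets $\widetilde Y$, so by convexity the gate of $hq$ in it lies in
$\widetilde Y$. Hence $\eta_s$ lifts to a path from $y$, which ends in the
component of $Y^\sigma$ that corresponds to $hsh^{-1}$.

For $S_0$ the same description applies with $h=1$, with $q$ the base vertex,
and with $y=y_0$. Thus a placement exists if and only if, for one of finitely
many choices of the vertices $q$, there are $y_1,\dots,y_m\in Y$ such that the
conditions \eqref{eq:lift} hold, and the lifts of $\eta_s$ and $\eta_{s'}$ end
in the same component of $Y^\sigma$ whenever $s\approx s'$. This is a
Presburger sentence, so we can decide it.

\medskip
(ii) The subgroup $\pi_1Y$ has index $2$ in $E$ and is torsion-free. It is
non-elementary, since it contains $\pi_1K(\Gamma_v^\sigma)$. The argument
leading to \eqref{eq:lift} did not use the hypothesis of (iii), and it applies
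equally to $\pi_1Y\le\pi_1K$. Given $\chi$, compute the labelling of
Lemma~\ref{lem:cocycle}. The list of products of labels along the lifts of the
loops $\gamma_s$ at $y$ is a Presburger function of $y$. Since $\chi$ is onto,
the lists $\chi(hSh^{-1})$, for $h$ in the coset corresponding to $y$, are
exactly the $\Phi$-conjugates of this list. For $S_0$ we test membership by
\eqref{eq:lift} and evaluate $\chi$ directly. So the constrained placement
problem is decidable, and Theorem~\ref{thm:criterion}(ii) applies.

\medskip
(iv) For each vertex and edge of $\A'$, use the labelled graph chosen for its
image in $\A$. The complex built from $\A'$ is then a connected
$\sigma$-equivariant double cover of $Y$, in which the vertices over $y_0$ are
fixed by $\sigma$.
\end{proof}

It remains to supply the affine graph.

\begin{lemma}\label{lem:machine}
There is an affine graph $\A$, with a connected double cover $\A'$, such that
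$\A^*$ is disconnected and lying in the same component of $\A^*$ is a
Presburger relation, while it is undecidable whether two vertices of $(\A')^*$
lie in the same component.
\end{lemma}
\begin{proof}
Apply the usual reduction to the modified Post correspondence problem
\cite[Section 8.5]{HU} to a fixed universal Turing machine. Only the initial
pair of words depends on the input. So there are fixed pairs of words
$(u_1,v_1),\dots,(u_m,v_m)$ for which it is undecidable, given words $u$ and
$v$, whether
\[ uu_{j_1}\cdots u_{j_r}=vv_{j_1}\cdots v_{j_r} \]
for some $r\geq0$ and $j_1,\dots,j_r$. Read words as numerals, in a fixed base
and with non-zero digits, and represent the pair $(u,v)$ by $(u-v,v)\in\Z^2$.
Appending $(u_j,v_j)$ is then given by an injective affine map $f_j$ of $\Z^2$.
Let $I$ be the set of $n\in\Z^2$ that some composite of the $f_j$, possibly
empty, takes to a point with first coordinate $0$. Then $I$ is not recursive.

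Put $f_0=\mathrm{id}$, $f_{-j}=f_j$ and $b=2m+1$. Every integer is uniquely of
the form $bw+j$ with $|j|\le m$, and $|w|<|bw+j|$ unless $w=j=0$. So we can
define maps $F_w$, for $w\in\Z$, by $F_0=\mathrm{id}$ and
$F_{bw+j}=F_w\circ f_j$. These are exactly the composites of the $f_j$.

The graph $\A$ has three vertices $P,Q,R$, of ranks $5,4,4$, and we write
$P(z)$ for $(P,z)$, and so on. Each row of the following table defines an edge
of $\A$, except that the first defines one for each $j$ with $|j|\le m$. The
lattice of an edge has as coordinates those of $n,x\in\Z^2$ and $w,y,z\in\Z$
that occur in its row. Both ends are injective affine functions of these
coordinates.
\[
\begin{array}{cllc}
 &\text{first end}&\text{second end}&\text{parity}\\[2pt]
(1)&P(n,bw+j,x)&P(n,w,f_j(x))&0\\
(2)&P(n,0,x)&Q(n,x)&0\\
(3)&Q(n,2y,z)&Q(n,y,z)&0\\
(4)&Q(n,2y+1,z)&R(n,y,z)&0\\
(5)&Q(n,0,z)&R(n,0,z)&1\\
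(6)&R(n,y,z)&R(n,y+1,z)&0\\
(7)&R(n,y,z)&R(n,y,z+1)&0\\
(8)&P(n,w,n)&R(n,w,0)&0
\end{array}
\]
Every edge of $\A^*$ preserves $n$, and the edges (1)--(7) join every vertex to
$R(n,0,0)$. So two vertices lie in the same component exactly when they have
the same $n$.

Let $\A'$ be the double cover of $\A$ defined by the parities. It is connected
because of rows (4) and (5), and $(\A')^*$ is the double cover of $\A^*$
defined by the same parities. The two lifts of $R(n,0,0)$ lie in one component
if and only if the component of $R(n,0,0)$ contains a closed path of odd
parity.

Define a function $c$ from the vertices of $\A^*$ to $\Z/2$ as follows. It is
$0$ on all vertices $R(n,y,z)$. It is $1$ on $Q(n,y,z)$ exactly when $y=0$. Its
value on $P(n,w,x)$ is its value on $Q(n,F_w(x))$. The parity of each edge in
rows (1)--(7) is the sum of the values of $c$ at its ends, and these edges
already connect each component. So the component of $R(n,0,0)$ contains an odd
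closed path if and only if one of its edges in row (8) fails to have this
property. That happens exactly when $c(P(n,w,n))=1$ for some $w$, that is, when
$n\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\A$ and $\A'$ from Lemma~\ref{lem:machine}, and apply
Proposition~\ref{prop:construction}. Put $G_3=E(\A)$ and $G_2=E(\A')$, which
has index $2$ in $G_3$ by part (iv). Let $G_1$ be the subgroup of index $2$ in
$G_2$ given by part (ii). All three groups are finitely presented subgroups of
the hyperbolic group that contains $G_3$. Systems of equations and inequations
with recognisable constraints are decidable in $G_1$ by part (ii). Conjugacy of
involutions is undecidable in $G_2$ by part (i). Systems of equations and
inequations are decidable in $G_3$ by part (iii).
\end{proof}

\end{document}
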